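\documentclass{article}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}
\newtheorem{lemm}{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\mV}{\mathcal V}
\newcommand{\mU}{\mathcal U}
\newcommand{\mA}{\mathcal A}
\newcommand{\mC}{\mathcal C}
\newcommand{\mD}{\mathcal D}
\newcommand{\mE}{\mathcal E}
\newcommand{\mJ}{\mathcal J}
\newcommand{\mO}{\mathcal O}
\newcommand{\mR}{\mathcal R}
\newcommand{\bU}{\bar U}
\DeclareMathOperator{\dist}{dist}

\title{Relative entropy contraction without traces, and convergence of a
finite volume scheme to shocks of arbitrary strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract:}
We prove that a conservative semi-discrete scheme converges to every
vacuum-free Riemann solution of the full Euler system of a polytropic gas in
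Lagrangian coordinates, whatever the strength of the waves. The scheme is
Rusanov's, with an additional viscous flux that saturates at a vanishing level.
No bound on the numerical solution is assumed. The convergence is stable in
relative entropy, up to shifts of the shocks, under arbitrarily large
perturbations. The proof carries Vasseur's weighted contraction for extremal
shocks over to the scheme. The traces needed for that contraction are produced
by the dissipation, at a scale between the mesh and the macroscopic scale. For
general systems, the same contraction holds for numerical solutions that stay
in a compact set.

\section{Introduction}

Vasseur proved in \cite{V} that an extremal shock of a system of conservation
laws with a convex entropy is contractive, up to a drift, for a weighted
relative entropy. Neither the shock nor the perturbation has to be small. The
perturbed solution must, however, be bounded and have strong traces along
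Lipschitz curves. The declared goal of that theory is to justify asymptotic
limits to shocks. In such limits both assumptions are a problem, because
approximate solutions obey an entropy inequality and little else. In this
article we prove the contraction, with a vanishing error, directly for an
approximation scheme. We assume no trace and, for gas dynamics, no bound.

\medskip
The relative entropy method is due to Dafermos \cite{Daf} and DiPerna
\cite{DiP}, and shifts entered it in \cite{L,LV}. The trace assumption is still
present in the weak--$BV$ uniqueness theorem of \cite{CKV}. It has been studied
for $2\times2$ systems by Talamini \cite{Tal}, and through convex integration
by Krupa \cite{K}. It can be avoided in inviscid limits when a contraction is
available for the viscous profile. Kang and Vasseur \cite{KV} did this for weak
shocks of the barotropic Navier--Stokes system, and Mei and Yuan \cite{MY}
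recently reached barotropic shocks of any strength. For the heat-conducting
gas, entropy waves are treated in \cite{FLV}. We know of no such result for
strong shocks of the full Euler system.

\medskip
Convergence theorems for conservative schemes have similar restrictions.
Compensated compactness applies to $2\times2$ systems \cite{DiP2,DCL}. The
semi-discrete upwind scheme converges for data of small variation \cite{B}, but
uniform $BV$ bounds can fail for the Godunov scheme \cite{BBJ}. Discrete
profiles are stable for weak shocks \cite{LY}, and can be unstable for strong
shocks of gas dynamics \cite{BGS}. Relative entropy gives error estimates near
smooth solutions \cite{CMS}, and has been combined with shifts for a posteriori
estimates in \cite{GK}. To our knowledge, no conservative shock-capturing
scheme has been proved to converge for general Riemann data of the full Euler
system without an assumption on the computed solution.

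\medskip
Consider a system $\partial_tU+\partial_xA(U)=0$ with a strictly convex entropy
$\eta$, and set
\[
\eta(U|V)=\eta(U)-\eta(V)-\nabla\eta(V)\cdot(U-V),\qquad
\Delta(U,V)=\eta(U|V)+\eta(V|U).
\]
We study the scheme
\begin{equation}\label{scheme}
\begin{gathered}
h\,U_j'+\mA(U_j,U_{j+1})-\mA(U_{j-1},U_j)=0,\qquad j\in\Z,\\
\mA(U,V)=\frac{A(U)+A(V)}2-\frac\alpha2\,(V-U),\qquad
\alpha=\lambda(U,V)+\min\Big\{L,\frac{\tau}{\sqrt{\Delta(U,V)}}\Big\},
\end{gathered}
\end{equation}
and write $U^h(t,x)=U_j(t)$ for $(j-1)h<x\le jh$. Without the last term in
$\alpha$, this is the Rusanov scheme with local speed $\lambda$. That term is a
discrete saturating viscosity, of the kind considered for scalar equations in
\cite{KR}. The parameters satisfy, as $h\to0$,
\begin{equation}\label{param}
\tau_h\to0,\qquad L_h\le 1/h,\qquad \tau_h\log\log L_h\to\infty .
\end{equation}
One may take $L_h=\log(1/h)$. The numerical viscosity is then
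$O(h\log(1/h))$ in smooth regions, and at a jump of order one $\alpha$ differs
from $\lambda$ by $O(\tau_h)$.

\medskip
Our main application is the Euler system in Lagrangian coordinates:
\begin{equation}\label{euler}
\begin{gathered}
U=(v,u,E),\qquad A(U)=(-u,p,pu),\qquad p=\theta/v,\qquad E=c_v\theta+u^2/2,\\
c_v=\frac1{\gamma-1},\qquad \eta=-s,\qquad s=\log v+c_v\log\theta,\qquad\gamma>1 .
\end{gathered}
\end{equation}
We use the standard speed $\lambda(U,V)=\max\{c(U),c(V)\}$, where
$c=\sqrt{\gamma\theta}/v$.

\begin{theo}\label{thEuler}
Let $\mR$ be any Riemann solution of \eqref{euler} without vacuum, and assume
\eqref{param}. There is a constant $C$, depending only on $\gamma$ and $\mR$,
with the following property. For all $\eps>0$, $T>0$ and $s_*\in\R$, there is
$h_0>0$ such that, for $h<h_0$ and all discrete data satisfying
\[
\inf_j s(U_j(0))\ge s_*,\qquad \int_\R\eta\big(U^h(0,x)\,|\,\mR(0,x)\big)\,dx\le\eps,
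\]
the scheme \eqref{scheme} has a global solution, and for $0\le t\le T$
\[
\int_\R\eta\big(U^h(t,x)\,|\,\mR_X(t,x)\big)\,dx\le C\eps,\qquad
|X_i(t)-\sigma_it|\le C\big(\eps+\sqrt{\eps t}\big).
\]
Here $\mR_X$ is obtained from $\mR$ by moving each shock from its position
$\sigma_it$ to a position $X_i(t)$.

In particular, if the initial relative entropy tends to zero and the initial
entropies are uniformly bounded below, then $U^h\to\mR$ in
$L^\infty(0,T;L^1_{loc}(\R))$.
\end{theo}

The shocks, the rarefactions, the contact and the number $\eps$ may all be
large. One scheme serves for all Riemann problems, Sod's shock tube included.
For general systems we have the following counterpart of the theorem of
\cite{V}, whose hypotheses (H1)--(H3) are recalled in Section~\ref{hyp}.

\begin{theo}\label{thGen}
Let $(U_L,U_R,\sigma)$ be a $1$-shock of a system satisfying (H1)--(H3). There
is $a\in(0,1)$, depending only on the shock, with the following property. Let
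$\mU$ be a compact set of states, let $\lambda$ be a constant that is large
enough in terms of $\mU$, and assume \eqref{param}. Set
\[
\mE_h(t,x)=\int_{-\infty}^x\eta(U^h(t,z)|U_L)\,dz+a\int_x^\infty\eta(U^h(t,z)|U_R)\,dz .
\]
If the solutions $U^h$ take values in $\mU$ on $[0,T+1]$ and
$\mE_h(0,0)\le\eps$, then there are drifts $X_h$ such that, uniformly on
$[0,T]$,
\[
\mE_h(t,X_h(t))\le\mE_h(0,0)+o(1),\qquad
|X_h(t)-\sigma t|\le C_{\mU}\big(\eps+\sqrt{\eps t}\big)+o(1).
\]
The mirror statement holds for shocks of the last family.
\end{theo}

Neither theorem uses the existence or the stability of a discrete shock
profile. The results have limits. The saturating term is essential to the
proof, so we obtain nothing for the unmodified Rusanov scheme or for the
Navier--Stokes--Fourier system. Time is not discretized, and we give no rate of
convergence.

\section{Presentation of the results}

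\subsection{General framework}

The states lie in an open convex subset $\mV$ of a Euclidean space. The flux
$A$, the entropy $\eta$ and the entropy flux $G$ are $C^3$ on $\mV$, and
$D^2\eta>0$. The relative entropy flux is
\[
F(U,V)=G(U)-G(V)-\nabla\eta(V)\cdot(A(U)-A(V)).
\]
We write $\|w\|_U^2=D^2\eta(U)(w,w)$, and $\dist$ for the associated Riemannian
distance. Applying the Cauchy--Schwarz inequality on the segment $[U,V]$ gives
$\dist(U,V)\le\sqrt{\Delta(U,V)}$.

Until the end of Section~\ref{proofmain} we rescale $t$ and $x$ so that $h=1$,
and we assume $0<\tau\le1\le L$. Cell $j$ is $(j-1,j]$. Interface $j$ separates
$U_j$ from $U_{j+1}$, and $\mA_j=\mA(U_j,U_{j+1})$. Solutions are $C^1$ in time
with values in $S+\ell^2$, where $S$ is a step sequence with left value $U_L$.

Following Tadmor's entropy calculus \cite{T1}, we define for $V\in\mV$
\begin{equation}\label{Fpm}
\begin{aligned}
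F_j^-(V)&=F(U_j,V)+(\nabla\eta(U_j)-\nabla\eta(V))\cdot(\mA_j-A(U_j)),\\
F_j^+(V)&=F(U_{j+1},V)+(\nabla\eta(U_{j+1})-\nabla\eta(V))\cdot(\mA_j-A(U_{j+1})).
\end{aligned}
\end{equation}
The entropy fluxes
$Q_j^\pm=F_j^\pm(V)+G(V)+\nabla\eta(V)\cdot(\mA_j-A(V))$ do not depend on $V$.
A direct computation gives
\begin{equation}\label{balance}
\frac d{dt}\eta(U_j|V)=F_{j-1}^+(V)-F_j^-(V),\qquad F_j^-(V)-F_j^+(V)=D_j,
\end{equation}
where the dissipation at interface $j$ is $D_j=D(U_j,U_{j+1})$, with
\begin{equation}\label{D}
D(U,V)=\tfrac12\alpha\Delta(U,V)+\tfrac12\big(F(U,V)-F(V,U)\big).
\end{equation}

\subsection{Hypotheses}\label{hyp}

Let $\lambda^-(U)$ be the smallest eigenvalue of $\nabla A(U)$, assumed simple.
The hypotheses of \cite{V} concern a neighborhood $B$ of $U_L$.
\begin{itemize}
\item[(H1)] From each $U\in B$ issues a curve $S_U(z)$, $0\le z<z_U$, of states
joined to $U$ by the Rankine--Hugoniot relation with speed $\sigma_U(z)$. The
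maps $S,\sigma$ are $C^1$ in $(z,U)$, and $z_U$ is Lipschitz in $U$ or
infinite. Moreover $S_U(0)=U$, $\sigma_U(0)=\lambda^-(U)$, $\sigma_U'<0$, and
$\frac d{dz}\eta(U|S_U(z))>0$ for $z>0$.
\item[(H2)] An entropic discontinuity with right state $V\in B$ has speed at
least $\lambda^-(V)$.
\item[(H3)] An entropic discontinuity with left state $U\in B$ and speed less
than $\lambda^-(U)$ lies on the curve $S_U$.
\end{itemize}
A $1$-shock is a triple $(U_L,S_{U_L}(z),\sigma_{U_L}(z))$ with $z>0$. For
$a>0$, put
\[
\mD(U_-,U_+,\sigma')=\sigma'\eta(U_-|U_L)-F(U_-,U_L)
+a\big(F(U_+,U_R)-\sigma'\eta(U_+|U_R)\big).
\]
We use the following result, which is Lemma~5 and Proposition~2 of \cite{V}
combined with (H3).

\begin{prop}[Vasseur]\label{propV}
Under (H1)--(H3), let $(U_L,U_R,\sigma)$ be a $1$-shock. There are
$\sigma_*\in(\sigma,\lambda^-(U_L))$, a closed ball $B_0\subset\mV$ centered at
$U_L$, and $a_*>0$ such that, for $0<a<a_*$ and $U_-\in B_0$:
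\begin{itemize}
\item[(i)] $\mD(U_-,U_-,\sigma_*)\le0$;
\item[(ii)] $\mD(U_-,U_+,\sigma')\le0$ for every entropic Rankine--Hugoniot
discontinuity $(U_-,U_+,\sigma')$ with $U_+\ne U_-$ and $\sigma'\le\sigma_*$.
\end{itemize}
\end{prop}

Set $\ell(U)=\eta(U|U_L)-a\eta(U|U_R)$. We fix $a<\min\{1,a_*\}$ so small that
$\ell>0$ on $\partial B_0$. The function $\ell$ is convex and $\ell(U_L)\le0$.
Hence there is $\mu>0$ such that $\mO=\{\ell\le2\mu\}$ is a compact subset of
$B_0$. We write $m_\ell=\mu-\min\ell$.

\medskip
The solution takes its values in a set $\mU$ that is closed in $\mV$. Let
$K_R=\{U\in\mU:\dist(U,U_L)\le R\}$. The speed $\lambda$ is symmetric and
continuous. We assume that there is a constant $C_0>1$ such that the following
hold.
\begin{itemize}
\item[(A1)] For $U,V\in\mU$, we have
$|F(U,V)-F(V,U)|\le(1-C_0^{-1})\lambda\Delta$ and
\[
\|V-U\|_U+\lambda^{-1}\|A(V)-A(U)\|_U\le C_0(\sqrt\Delta+\Delta).
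\]
\item[(A2)] Each $K_R$ is compact. With $\Theta=e^{C_0(1+R)}$, the Euclidean
$\Theta^{-1}$-neighborhood of $K_R$ lies in $\mV$. On this neighborhood, $|U|$,
$|(D^2\eta)^{-1}|$ and the derivatives of order at most three of $A,\eta,G$ are
bounded by $\Theta$. Also $\lambda\le\Theta$ on $K_R\times K_R$, and
$\lambda\ge\Theta^{-1}$ on $K_R\times\mU$.
\item[(A3)] For each compact interval $\Sigma\subset(-\infty,\lambda^-(U_L))$
there are $\tau_1>0$ and a compact set $K\subset\mV$ with the following
property. If $U_-\in B_0$, $U_+\in\mU$, $\sigma'\in\Sigma$ and
\[
A(U_+)-A(U_-)-\sigma'(U_+-U_-)=\zeta_-+\zeta_+,\qquad
\|\zeta_\pm\|_{U_\pm}\le\tau_1,
\]
then $U_+\in K$.
\end{itemize}
These conditions hold when $\mU$ is compact and $\lambda$ is a large constant.
In Section~\ref{secEuler} we check them for gas dynamics with an unbounded
$\mU$.

The letter $C$ denotes constants that do not depend on the solution or on
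$\tau,L,\delta,R$. We write $C_R$ for constants bounded by $e^{C(1+R)}$.

\subsection{Statement of the result}

To treat several waves at once, we localize the functional to the left of an
interface $y\in\Z\cup\{+\infty\}$. For $x\le y$, set
\begin{gather*}
J(t,x)=\int_{-\infty}^x\eta(U(t,z)|U_L)\,dz+a\int_x^y\eta(U(t,z)|U_R)\,dz
+a\int_0^tF_y^-(U_R)\,dt',\\
\beta(t)=\int_0^t\sum_{i<y}D_i\,dt' .
\end{gather*}
If $y=+\infty$, the flux term is omitted and the right value of $S$ is $U_R$.

\begin{theo}\label{main}
Assume (A1)--(A2). Consider a solution on $[0,T+1]$ and a point $x_0$ with
$x_0+\sigma_*t\le y$ on this interval. There is a drift
$X(t)\le x_0+\sigma_*t$ such that, for $t\le T$,
\begin{equation}\label{crude}
J(t,X(t))+\mu\big(x_0+\sigma_*t-X(t)\big)+\tfrac a2\beta(t)\le J(0,x_0)+C(1+t).
\end{equation}
This part holds for any two states $U_L,U_R$, any $\sigma_*\in\R$ and any
closed ball $B_0\subset\mV$ centered at $U_L$, with $a$ and $\mu$ chosen as
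above.

Assume in addition (A3) and the setting of Proposition~\ref{propV}. There is a
constant $C_2$, and for each $\delta\in(0,1)$ a number $\tau_0>0$, with the
following property. If
\[
\tau\le\tau_0,\qquad L\ge L_0:=\exp\exp\frac{C_2}{\delta\tau},\qquad
x_0+\sigma_*t\le y-L_0\ \text{ on }[0,T+1],
\]
then the same drift satisfies, for $t\le T$,
\begin{equation}\label{sharp}
J(t,X(t))\le J(0,x_0)+C\delta\big(t+\beta(t+1)\big)+L_0 .
\end{equation}
\end{theo}

\subsection{Main ideas of the proof}

We choose the drift by a one-sided minimization at successive times.
Minimization over the position of the reference wave is also the basis of
\cite{MY}, in a different form. Our minimization can skip any cell whose state
is large. This gives \eqref{crude}, and hence a bound on the mean dissipation,
without any control of the large states.

To improve $C$ to $C\delta$ we need Proposition~\ref{propV}, and therefore
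traces. On intervals much shorter than $L$, the dissipation controls $\tau$
times the total variation. A jump contributes once to the total variation.
Oscillations that accumulate at the drift contribute once at every scale. So,
among many scales, there is one at which the solution is nearly constant on
each side of the drift most of the time. A linear viscosity does not give this
information. It charges only $1/r$ to an oscillation of length $r$, and these
charges are summable over dyadic $r$.

At the remaining times the fluxes may be huge. Lemma~\ref{flat} shows that
their time averages are nevertheless close to the fluxes of the two constant
states. The two states then satisfy the Rankine--Hugoniot relation up to
$O(\tau)$, and Proposition~\ref{propV} applies by compactness.

Section~\ref{local} contains the local estimates. We construct the drift in
Section~\ref{drift}, prove Theorems~\ref{main} and \ref{thGen} in
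Section~\ref{secmain}, and treat gas dynamics in Section~\ref{secEuler}.

\section{Local estimates}\label{local}

\begin{lemm}\label{lemflux}
For $U,V\in\mU$,
\begin{equation}\label{tv}
\alpha\Delta\le CD,\qquad \sqrt\Delta\le CD/\tau+\tau/L .
\end{equation}
If $U\in K_R$, then
\begin{equation}\label{flux}
\min\{\Delta,1\}\le C_RD,\qquad \|\mA(U,V)-A(U)\|_U\le C(\tau+D)+C_R\sqrt D .
\end{equation}
If $V\in K_R$, the same bounds hold with $\|\mA(U,V)-A(V)\|_V$ in the second
one.
\end{lemm}

\begin{proof}
The first bound in \eqref{tv} follows from \eqref{D} and (A1). If
$\sqrt\Delta\ge\tau/L$, then $\alpha\Delta\ge\tau\sqrt\Delta$, which gives the
second. The first bound in \eqref{flux} follows from $\lambda\ge1/C_R$. Next,
by (A1),
\[
\|\mA-A(U)\|_U\le C\alpha(\sqrt\Delta+\Delta)\le C(\tau+\lambda\sqrt\Delta+D).
\]
If $\Delta\ge1$, then $\lambda\sqrt\Delta\le CD$. If $\Delta\le1$, then
$V\in K_{R+1}$, and $\lambda\sqrt\Delta\le C\sqrt{\lambda D}\le C_R\sqrt D$.
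\end{proof}

The next lemma says that a cell cannot move far in a short time without
dissipating.

\begin{lemm}\label{cell}
For $R,N\ge1$ there are $R'$ and $\kappa\in(0,1]$ with the following property.
Let $I$ be a time interval of length at most $\kappa$. Suppose that
$U_j\in K_R$ at some time of $I$, and that $b=\int_I(D_{j-1}+D_j)\,dt\le N$.
Then $U_j\in K_{R'}$ on $I$, and
\[
\int_I\sum_{i=j-1,j}\|\mA_i-A(U_j)\|_{U_j}\,dt\le C_{R'}(\tau+\sqrt b+b).
\]
The left side also bounds the length of the path described by $U_j$ during $I$.
\end{lemm}

\begin{proof}
The last claim follows from \eqref{scheme}. While $U_j\in K_{R'}$,
\eqref{flux} bounds the integrand by $C(1+D_{j-1}+D_j)+C_{R'}$, where $C$ does
not depend on $R'$. Choose $R'=R+C(1+N)+2$, and then $\kappa\le1/C_{R'}$. By
continuity, $U_j$ cannot leave $K_{R'}$, forward or backward in time. The
estimate now follows from \eqref{flux} and the Cauchy--Schwarz inequality.
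\end{proof}

We next identify the mean fluxes through a region that is nearly constant at
two times. The constant in \eqref{mean} is independent of $R$, which will be
important.

\begin{lemm}\label{flat}
Let $R\ge1/\tau$. There are $W\ge1$ and $\xi>0$, with $W+1/\xi\le C_R$, such
that the following holds. Let $\bU\in K_R$, let $t''=t'+\omega$ with
$\omega\ge1$, and let $I=\{p+1,\dots,q\}$ with $q-p=\lceil W\omega\rceil$.
Assume that, for $j,k\in I$,
\[
\dist(U_j(t'),\bU)\le\xi,\qquad \dist(U_j(t''),U_k(t''))\le\xi,\qquad
\int_{t'}^{t''}\sum_{i=p}^qD_i\,dt\le\xi\omega .
\]
Then $\|V-\bU\|_{\bU}\le\tau$ for every $V$ within distance $\xi$ of $\bU$ or of
some $U_j(t'')$ with $j\in I$. Moreover, for $i=p$ and $i=q$,
\begin{equation}\label{mean}
\Big\|\frac1\omega\int_{t'}^{t''}\mA_i\,dt-A(\bU)\Big\|_{\bU}
+\Big|\frac1\omega\int_{t'}^{t''}F_i^\pm(\bU)\,dt\Big|\le C\tau .
\end{equation}
\end{lemm}

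\begin{proof}
Write $\|\cdot\|=\|\cdot\|_{\bU}$. By (A2) and Taylor's formula, we can choose
$r$ with $1/C_R\le r\le\tau/8$ such that, when $\|U-\bU\|\le8r$, the norms
$\|\cdot\|_U$ and $\|\cdot\|$ differ by a factor at most $\sqrt2$, and
\[
\|A(U)-A(\bU)\|\le\tau,\qquad |F(U,\bU)|\le\tau r .
\]
On this ball, $\frac14\|U-\bU\|^2\le\eta(U|\bU)\le\|U-\bU\|^2$. By convexity,
for every $U$,
\begin{equation}\label{coer}
\eta(U|\bU)\ge\tfrac14\|U-\bU\|\min\{\|U-\bU\|,r\}.
\end{equation}
Since $1/\tau\le R$, \eqref{flux} gives $\|\mA_i-A(U_j)\|\le C\tau+C_RD_i$ for
$i=j-1,j$, whenever $U_j$ lies in the ball.

\medskip\noindent{\bf Step 1: Good cells.}
Divide $[t',t'']$ into equal steps of length $\kappa'\in[\kappa_1/2,\kappa_1]$,
where $\kappa_1=r/C$ with $C$ large. Call cell $j$ \emph{good} for a step if
$\|U_j-\bU\|\le r$ at the start of the step, and the integral of $D_{j-1}+D_j$
over the step is at most $\xi':=\tau\kappa_1/C_R$. By continuity, a good cell
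stays within $2r$ of $\bU$ during the step. Using \eqref{Fpm}, and integrating
over the step, we get
\begin{equation}\label{good}
\int\sum_{i=j-1,j}\|\mA_i-A(\bU)\|\le C\tau\kappa',\qquad
\int\big(|F_{j-1}^+(\bU)|+|F_j^-(\bU)|\big)\le C\tau r\kappa' .
\end{equation}

\medskip\noindent{\bf Step 2: Trimming the interval.}
Start from $I$. At the start of each step, remove cells from both ends of the
current interval until its two end cells are good. Let $t^j$ be the time at
which cell $j$ is removed. Let $H$ be the sum of $\eta(U_j|\bU)$ over the
current interval, and let $H'$ be the sum of $\eta(U_j(t^j)|\bU)$ over the
cells removed so far.

We take $W=C'\tau/r$, with $C'$ a large constant fixed below. We then take
$\xi\le\min\{\xi',\tau r,r/8\}$ so small that $H\le\tau r\omega$ initially.
Removing a cell does not change $H+H'$. Between removals we use
\eqref{balance}, $D_i\ge0$ and \eqref{good}. As long as the process runs,
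\[
H+H'\le C\tau r\omega .
\]
A removed cell either contributes at least $r^2/4$ to $H'$, or has dissipated
more than $\xi'$ in its step. The number of removed cells is therefore at most
\[
4H'/r^2+2\xi\omega/\xi'\le C\tau\omega/r .
\]
These constants do not depend on $C'$. For $C'$ large, the process thus reaches
$t''$ with at least half of the cells left. One of these satisfies
$\eta(U_j(t'')|\bU)\le r^2/16$, hence $\|U_j(t'')-\bU\|\le r/2$. By the second
assumption, $\|U_k(t'')-\bU\|\le r$ for all $k\in I$. The first conclusion
follows.

\medskip\noindent{\bf Step 3: The fluxes.}
Let $p(t)$ be the left interface of the current interval. Conservation on the
cells between $p$ and $p(t)$ gives
\[
\int_{t'}^{t''}\mA_p\,dt=\int_{t'}^{t''}\mA_{p(t)}\,dt
+\sum_j\big(U_j(t'')-U_j(t^j)\big),
\]
where the sum runs over the cells removed on the left. By \eqref{good}, the
integral on the right is within $C\tau\omega$ of $\omega A(\bU)$. By
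\eqref{coer}, $\|U-\bU\|\le r+4\eta(U|\bU)/r$ for every $U$. So the sum has
norm at most $2r\cdot C\tau\omega/r+4H'/r\le C\tau\omega$.

The same identity holds for $F^+(\bU)$ and $\eta(\cdot|\bU)$, with an
additional dissipation term of size at most $\xi\omega$. Each term on its right
side is $O(\tau r\omega)$. Finally, $F_p^--F_p^+=D_p$, and the interface $q$ is
treated symmetrically.
\end{proof}

\section{Construction of the drift}\label{drift}

Fix $R_0\ge1$ such that $K_{R_0}$ contains all states of $\mU$ within distance
$1$ of $\mO$. Let $N=\max\{1,4m_\ell/a\}$. Take $\kappa$ from Lemma~\ref{cell}
for $R_0$ and $N$, and decrease it so that $|\sigma_*|\kappa\le1$. Consider any
times $0=t_0<t_1<\cdots$ with
\[
\kappa/2\le t_{n+1}-t_n\le\kappa .
\]
Let $X(0)$ be the largest minimizer of $J(0,x)-\mu x$ over $x\le x_0$. For
$t\in(t_n,t_{n+1}]$, let $X(t)$ be the largest minimizer of
\[
J(t,x)-\mu x\qquad\text{over}\quad x\le X(t_n)+\sigma_*(t-t_n).
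\]
Minimizers exist, because $\partial_xJ=\ell(U)$ tends to $\ell(U_L)<\mu$ as
$x\to-\infty$. We write
\[
X_n=X(t_n),\qquad \mJ(t)=J(t,X(t)),\qquad g(t)=x_0+\sigma_*t-X(t).
\]
Then $g(t)\ge g(t_n)\ge0$ for $t\ge t_n$, and $\mJ(0)+\mu g(0)\le J(0,x_0)$.
Minimality gives
\begin{equation}\label{minimal}
\int_x^{X(t)}\big(\ell(U(t,z))-\mu\big)\,dz\le0\qquad\text{for all }x<X(t).
\end{equation}
In particular, the cell $\lceil X(t)\rceil$ has its value in $\mO$. Summing
\eqref{balance}, we find for integers $j<y$
\begin{equation}\label{dJ}
\partial_tJ(t,j)\le-\Lambda(U_j)-\nabla\ell(U_j)\cdot(\mA_j-A(U_j))-a\beta'(t),
\end{equation}
where $\Lambda=F(\cdot,U_L)-aF(\cdot,U_R)$.

\begin{prop}\label{propcrude}
There is a constant $C_1$ such that, for $t\in(t_n,t_{n+1}]$,
\[
\mJ(t)-\mJ(t_n)+\mu\big(g(t)-g(t_n)\big)+\tfrac a2\big(\beta(t)-\beta(t_n)\big)\le C_1 .
\]
\end{prop}

\begin{proof}
Put $b=\beta(t)-\beta(t_n)$. Let $j$ be the largest integer with $j\le X_n-1$
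such that
\[
\ell(U_j(t_n))\le\mu\qquad\text{and}\qquad\int_{t_n}^t(D_{j-1}+D_j)\,dt'\le N .
\]
It exists, since all cells far enough to the left qualify. At most $2b/N$ cells
to the left of $X_n-1$ fail the second condition, and the cells that fail the
first have $\mu-\ell<0$. Hence
\[
J(t_n,j)+\mu(X_n-j)-\mJ(t_n)=\int_j^{X_n}\big(\mu-\ell(U(t_n,z))\big)\,dz
\le m_\ell\Big(2+\frac{2b}N\Big)\le2m_\ell+\frac a2b .
\]
By Lemma~\ref{cell} and \eqref{dJ}, $J(t,j)-J(t_n,j)\le C-ab$. Finally, $j$ is
a competitor in the definition of $X(t)$, so
\[
\mJ(t)+\mu\big(g(t)-g(t_n)\big)\le J(t,j)+\mu(X_n-j)+\mu .
\]
Adding the three inequalities gives the result.
\end{proof}

Summing over $n$ proves \eqref{crude}. When there is little dissipation near
the drift, we can say more.

\begin{prop}\label{propquiet}
In the setting of Proposition~\ref{propV}, suppose that $\tau\le\delta$,
$X_n\le y-3$ and
$\int_{t_n}^{t_{n+1}}\sum_{|i-X_n|\le3}D_i\,dt\le\delta^2$. Then
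$\mJ(t_{n+1})-\mJ(t_n)\le C\delta$.
\end{prop}

\begin{proof}
By Proposition~\ref{propcrude}, we may assume that $\delta$ is small. Let
$j=\lceil X_n\rceil$ and $\bU=U_j(t_n)\in\mO$. By Lemma~\ref{cell}, $U_j$ stays
within $C\delta$ of $\bU$ during the step. By the first bound in \eqref{flux},
each of $U_{j\pm1}$ is within $C\delta$ of $U_j$ at some time of the step. By
Lemma~\ref{cell} again, both stay within $C\delta$ of $\bU$ throughout.

Use the competitor $x=X_n+\sigma_*(t_{n+1}-t_n)$, which lies in one of these
three cells. From \eqref{dJ}, Lemma~\ref{cell} and $\partial_xJ=\ell(U)$,
\[
\mJ(t_{n+1})-\mJ(t_n)\le(t_{n+1}-t_n)\big(\sigma_*\ell(\bU)-\Lambda(\bU)\big)+C\delta .
\]
The factor $\sigma_*\ell(\bU)-\Lambda(\bU)$ equals $\mD(\bU,\bU,\sigma_*)$,
which is nonpositive by Proposition~\ref{propV}(i).
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{thGen}}\label{secmain}

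\subsection{Proof of Theorem \ref{main}}\label{proofmain}

It remains to prove \eqref{sharp}. We choose $t_{n+1}$ to minimize the
dissipation rate $\beta'$ over $[t_n+\kappa/2,t_n+\kappa]$. Fix
$t\in(t_\nu,t_{\nu+1}]$ and put $\mathcal B=\beta(t+1)$. The intervals just used
do not overlap, so
\begin{equation}\label{sampled}
\sum_{n=1}^\nu\beta'(t_n)\le2\mathcal B/\kappa .
\end{equation}

\medskip\noindent{\bf Step 1: Choice of the scale.}
Let $R=C/(\delta\tau)$ with $C$ large, and take $W,\xi$ from Lemma~\ref{flat}.
Set
\[
M=\lceil C_1/\mu\rceil+2,\qquad \xi_1=\tau\kappa\xi/C,\qquad
k_0=\lceil1/(\delta\xi_1)\rceil,
\]
again with $C$ large. Let $\Gamma$ be an integer that is large compared with
$M$, $W$, $1/\tau$ and the bounds of (A2) on $K_R$. All these numbers, and
$1/\xi_1$, are at most $C_R$. Therefore, for $C_2$ large,
$L_0\ge C\Gamma^{2k_0+2}/\xi$.

For $m=\Gamma^{2k+1}$ with $1\le k\le k_0$, consider the sets of interfaces
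\[
Z_n=\{i\in\Z:\ m/\Gamma\le|i-X_n|<\Gamma m\}.
\]
They lie to the left of $y$, and for fixed $n$ they are disjoint as $k$ varies.
By \eqref{sampled}, there is a $k$ for which
\begin{equation}\label{pigeon}
\sum_{n=1}^\nu\sum_{i\in Z_n}D_i(t_n)
+\sum_{n=0}^{\nu-1}\int_{t_n}^{t_{n+1}}\sum_{i\in Z_n}D_i\,dt'
\le C\mathcal B/k_0\le C\delta\xi_1\mathcal B .
\end{equation}
We fix this $k$.

Call an index $n\in[1,\nu]$ \emph{bad} if $\beta'(t_n)>1/\delta$ or
$\sum_{i\in Z_n}D_i(t_n)>\xi_1$. There are at most $C\delta\mathcal B$ bad
indices, so some residue class modulo $m$ contains at most $C\delta\mathcal B/m$
of them. Consecutive indices of this class in $[1,\nu]$ delimit \emph{windows}
of $m$ steps.

A window is \emph{bad} if one of its endpoints is bad, or if its steps
contribute more than $\xi_1m$ to the second sum in \eqref{pigeon}. There are at
most $C\delta\mathcal B/m$ bad windows. By Proposition~\ref{propcrude}, together
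they increase $\mJ$ by at most $C\delta\mathcal B$. The steps that belong to no
window increase $\mJ$ by at most $C_1(2m+1)\le L_0$.

It is therefore enough to prove that, on every other window $[t',t'']$,
\begin{equation}\label{goal}
\mJ(t'')-\mJ(t')\le C\delta m .
\end{equation}

\medskip\noindent{\bf Step 2: The traces.}
If $g(t'')-g(t')\ge C_1m/\mu$, Proposition~\ref{propcrude} gives
$\mJ(t'')\le\mJ(t')$. So we may assume that $|X_n-X(t')|\le(M-1)m$ throughout
the window. Put $\omega=t''-t'\in[m\kappa/2,m]$. The mean speed then satisfies
\[
\sigma':=\frac{X(t'')-X(t')}{\omega}\in[-2M/\kappa,\sigma_*].
\]

Consider either endpoint of the window. The cell containing the drift has its
value in $\mO$, and $\beta'\le1/\delta$. Summing the second bound of \eqref{tv}
shows that all cells within $\Gamma m$ of the drift have their values in $K_R$.
The same bound gives
\[
\sum_{i\in Z_n}\sqrt{\Delta(U_i,U_{i+1})}\le C\xi_1/\tau+2\Gamma m/L\le\xi .
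\]
Call \emph{left zone} and \emph{right zone} the two runs of cells connected by
the interfaces of $Z_n$. At either endpoint, the values in each zone are within
distance $\xi$ of one another. At most $Cm/\Gamma$ cells lie between the zones.

Let $U_+$ be a value in the right zone at time $t'$. Apply \eqref{minimal} with
$x=X(t')-m$. Since $\ell-\mu\ge-m_\ell$ between the zones and $\Gamma$ is large,
some value in the left zone satisfies $\ell\le2\mu$. We call it $U_-$, so that
$U_-\in\mO$.

Let $p_\pm=\lceil X(t')\rceil\pm2Mm$. Consider the $\lceil W\omega\rceil$ cells
immediately to the right of $p_+$, and as many immediately to the left of
$p_-$. Their interfaces belong to $Z_n$ for every $n$ in the window. Hence
Lemma~\ref{flat} applies to these two intervals, with $\bU=U_+$ and $\bU=U_-$
respectively. It gives two facts:
\begin{itemize}
\item[(a)] At both times $t'$ and $t''$, the values $V$ in the right zone
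satisfy $\|V-U_+\|_{U_+}\le\tau$, and those in the left zone satisfy
$\|V-U_-\|_{U_-}\le\tau$.
\item[(b)] Estimate \eqref{mean} holds at $p_\pm$ with $\bU=U_\pm$.
\end{itemize}

\medskip\noindent{\bf Step 3: The jump relations.}
At either endpoint, (a) gives
\[
\int_{p_-}^{p_+}U\,dx=(X-p_-)U_-+(p_+-X)U_++e_-+e_+,\qquad
\|e_\pm\|_{U_\pm}\le C\tau m .
\]
The cells between the zones contribute at most $C_Rm/\Gamma\le\tau m$, and we
have included them in $e_-$. Conservation on $[p_-,p_+]$ and (b) now yield
\begin{equation}\label{RH}
A(U_+)-A(U_-)-\sigma'(U_+-U_-)=\zeta_-+\zeta_+,\qquad
\|\zeta_\pm\|_{U_\pm}\le C\tau .
\end{equation}
The constant does not depend on $R$. By (A3), for $\tau_0$ small, $U_+$ lies in
a compact set that is independent of $\delta,\tau,L$. From here on, the
constants in $O(\tau)$ are independent of these parameters too.

By (b), the mean values of $Q^+$ and $Q^-$ at $p_\pm$ are $G(U_\pm)+O(\tau)$.
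The entropy balance on $[p_-,p_+]$ therefore gives
\begin{equation}\label{prod}
b:=\frac1\omega\int_{t'}^{t''}\sum_{i=p_-}^{p_+}D_i\,dt
=G(U_-)-G(U_+)+\sigma'\big(\eta(U_+)-\eta(U_-)\big)+O(\tau).
\end{equation}

Now split $\mJ$ at $p_-$ and $p_+$, and count the flux term at $y$ with the
right part. By \eqref{balance} and (b), the left part increases by at most
$-\omega F(U_-,U_L)+O(\tau\omega)$. Likewise, the right part increases by at
most $a\omega F(U_+,U_R)+O(\tau\omega)$. By (a), the middle part increases by
$\omega\sigma'\big(\eta(U_-|U_L)-a\eta(U_+|U_R)\big)+O(\tau\omega)$. Thus
\begin{equation}\label{incr}
\mJ(t'')-\mJ(t')\le\omega\big(\mD(U_-,U_+,\sigma')+C\tau\big).
\end{equation}

\medskip\noindent{\bf Step 4: Conclusion.}
Take $\tau_0\le\delta$. Suppose first that $b\le\delta^3$. Then at most
$\delta m$ steps of the window violate the dissipation hypothesis of
Proposition~\ref{propquiet}. We use Proposition~\ref{propcrude} for these steps
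and Proposition~\ref{propquiet} for the others, and obtain \eqref{goal}.

Suppose now that $b>\delta^3$. We claim that $\mD(U_-,U_+,\sigma')\le\delta$ if
$\tau_0$ is small enough in terms of $\delta$. Otherwise, there are triples
$(U_-,U_+,\sigma')$ in a fixed compact set that satisfy \eqref{RH} and
\eqref{prod} with $\tau\to0$, while $b>\delta^3$ and $\mD>\delta$. A limit
triple satisfies the Rankine--Hugoniot relation and dissipates at least
$\delta^3$. It is thus an entropic discontinuity with $U_+\ne U_-$. It also has
$U_-\in B_0$, $\sigma'\le\sigma_*$ and $\mD\ge\delta$. This contradicts
Proposition~\ref{propV}(ii).

The claim and \eqref{incr} give \eqref{goal}, which completes the proof.\qed

\subsection{Proof of Theorem \ref{thGen}}

We return to the original variables. This multiplies $t$, $x$, $J$ and $\beta$
by $h$, and we still have $\beta(t)=\int_0^t\sum_{i<y}D_i\,dt'$. For fixed
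$\delta$, \eqref{param} implies that $\tau_h\le\tau_0$ and $L_0\le\sqrt{L_h}$
when $h$ is small. In particular $hL_0\to0$. Since $\delta$ is arbitrary,
\eqref{sharp} gives, as long as $\beta$ stays bounded,
\begin{equation}\label{sharph}
J(t,X(t))\le J(0,x_0)+o(1),
\end{equation}
uniformly in $t\le T$ and in the solution.

Take $y=+\infty$ and $x_0=0$. By \eqref{crude}, $\beta(T+\frac12)$ is bounded
and $|X(t)|\le C(\eps+t)$ for small $h$. This proves the contraction estimate.

The drift is estimated as in \cite{V}. Fix $t$, and let $\psi$ be the piecewise
linear function equal to $1$ for $|x|\le M'(\eps+t)$ and to $0$ for
$|x|\ge2M'(\eps+t)$. We choose $M'$ so that $\psi=1$ at $X(t')$ and at
$\sigma t'$ for all $t'\le t$. On bounded sets, \eqref{flux} and the
Cauchy--Schwarz inequality give
\[
\int_0^Th\sum_j|\mA_j-A(U_j)|\,dt=O(\tau+\sqrt h).
\]
Test the scheme and the exact shock with $\psi$, and subtract. On $\mU$ the
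relative entropy is comparable to the squared distance, and $A$ is Lipschitz.
We obtain
\[
|U_L-U_R|\,|X(t)-\sigma t|\le C\sqrt{\eps(\eps+t)}+o(1).
\]
The last family is treated by changing $x$ into $-x$ and $A$ into $-A$.\qed

\section{Proof of Theorem \ref{thEuler}}\label{secEuler}

\subsection{Verification of the hypotheses}

Here $\mV=\{v>0,\ \theta>0\}$, $G=0$ and $\theta\nabla\eta=(-p,u,-1)$. We take
$\mU=\{s\ge s_*\}$. For two states $U,V$, write $[f]=f(V)-f(U)$. With
$\Phi(z)=z-1-\log z$, we have
\begin{gather*}
\eta(U|V)=\Phi\Big(\frac{v_U}{v_V}\Big)+c_v\Phi\Big(\frac{\theta_U}{\theta_V}\Big)
+\frac{[u]^2}{2\theta_V},\qquad F(U,V)=\frac{[p][u]}{\theta_V},\\
\Delta=\frac{[v]^2}{v_Uv_V}+c_v\frac{[\theta]^2}{\theta_U\theta_V}
+\frac{[u]^2}2\Big(\frac1{\theta_U}+\frac1{\theta_V}\Big),\\
\|w\|_U^2=\frac{w_v^2}{v^2}+\frac{w_u^2}\theta+\frac{(w_E-uw_u)^2}{c_v\theta^2}.
\end{gather*}
The sublevel sets of $\eta(\cdot|V)$ are compact in $\mV$. For $V,V'$ in a
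compact set and any $U$,
\begin{equation}\label{compare}
\eta(U|V)\le C\big(\eta(U|V')+|V-V'|^2\big),\qquad
|U-V|\le C\big(\sqrt{\eta(U|V)}+\eta(U|V)\big).
\end{equation}

\medskip\noindent{\bf (H1)--(H3).}
Parametrize the $1$-shock curve from $U$ by $P=p_V/p_U\ge1$. Along it,
\begin{gather*}
\sigma^2=c(U)^2\,\frac{(\gamma+1)P+\gamma-1}{2\gamma},\qquad
\frac{v_U}{v_V}=\frac{(\gamma+1)P+\gamma-1}{(\gamma-1)P+\gamma+1},\\
\frac{[u]^2}{\theta_V}=\Big(1-\frac1P\Big)\Big(\frac{v_U}{v_V}-1\Big).
\end{gather*}
The quantities $\sigma^2$, $v_U/v_V$ and $\theta_V/\theta_U$ have positive
derivatives in $P$. So do the three terms of $\eta(U|V)$ when $P>1$, which
gives (H1). The entropic discontinuities of negative speed are exactly these
shocks, and they satisfy the Lax inequalities. This gives (H2) and (H3).

\medskip\noindent{\bf (A1).}
The subscripts $\max$ and $\min$ refer to the two states. We have
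$p_{\max}/\sqrt{\theta_{\max}}\le\lambda/\sqrt\gamma$. By the
arithmetic--geometric mean inequality,
\[
|F(U,V)-F(V,U)|\le\frac{p_{\max}}{\sqrt{\theta_{\max}}}\,
\frac{|[u]|}{\sqrt{\theta_{\min}}}\,\frac{|[\theta]|}{\sqrt{\theta_U\theta_V}}
\le\frac{\lambda\Delta}{\sqrt{2\gamma c_v}}\le\frac{\lambda\Delta}{\sqrt2}.
\]
Next, $\sqrt{v_{\max}/v_{\min}}$ and $\sqrt{\theta_{\max}/\theta_{\min}}$ are
at most $1+C\sqrt\Delta$, and $[E]-u_U[u]=c_v[\theta]+[u]^2/2$. This gives the
bound on $\|V-U\|_U$. The norm $\|A(V)-A(U)\|_U$ is controlled by
\[
\frac{|[u]|}{v_U}+\frac{|[p]|}{\sqrt{\theta_U}}+\frac{p_V|[u]|}{\theta_U}.
\]
This is at most $C\lambda(\sqrt\Delta+\Delta)$, because
\[
|[u]|\le\sqrt{2\theta_U\Delta},\qquad |[p]|\le Cp_{\max}\sqrt\Delta,\qquad
p_{\max}/\sqrt{\theta_U}\le C\lambda(1+\sqrt\Delta).
\]
When $\Delta\le1$ we have $\lambda\le Cc(U)$. The proof of Lemma~\ref{lemflux}
therefore also gives, with $c_j=c(U_j)$,
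\begin{equation}\label{fluxE}
\|\mA_j-A(U_j)\|_{U_j}\le C\big(\tau+D_j+\sqrt{c_jD_j}\big).
\end{equation}

\medskip\noindent{\bf (A2).}
The metric is $dv^2/v^2+du^2/\theta+c_v\,d\theta^2/\theta^2$. On a ball of
radius $R$, the quantities $v^{\pm1}$, $\theta^{\pm1}$ and $|u|$ are thus at
most $e^{C(1+R)}$, and (A2) follows. The constants in (A1) and (A2), and hence
those in \eqref{crude}, do not depend on $s_*$.

\medskip\noindent{\bf (A3).}
Let $\zeta=\zeta_-+\zeta_+$. The first two components of the relation in (A3)
give
\[
p_+-p_-+\sigma'^2(v_+-v_-)=\zeta_u-\sigma'\zeta_v .
\]
The right side is at most $C+C\tau_1(p_++v_+)$, since
$\sqrt{\theta_+}\le p_++v_+$. The speed $\sigma'$ stays away from zero. So
$p_+$ and $v_+$ are bounded above when $\tau_1$ is small. They are bounded
below because $pv^\gamma\ge e^{s_*/c_v}$ on $\mU$. The first component of the
relation then bounds $u_+$.

\begin{lemm}
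For every $h$, the data of Theorem~\ref{thEuler} generate a unique global
solution, and it takes its values in $\mU$.
\end{lemm}

\begin{proof}
Let $U_L,U_R$ be the end states of $\mR$. The data belong to $S+\ell^2$ and
$\mA$ is locally Lipschitz, so there is a unique local solution.

We first prove the minimum entropy principle (compare \cite{T2}). With
$e=c_v\theta$, $U=U_j$ and $V=U_{j\pm1}$, the scheme gives
\[
2h\theta_js_j'=\sum_\pm\Big(\alpha\big([e]+p_U[v]+\tfrac12[u]^2\big)\mp[p][u]\Big).
\]
Each term is nonnegative provided that
\begin{equation}\label{minent}
[p]^2\le2\lambda^2\big([e]+p_U[v]\big).
\end{equation}
We check \eqref{minent} when $s_V\ge s_U$. Let primes denote the thermodynamic
state with pressure $p_V$ and entropy $s_U$. Then $v_V=bv'$, $e_V=be'$ and
$c(V)^2=c'^2/b$ for some $b\ge1$. Along the isentrope, $c$ is monotone and
$d(e+p_Uv)=(p-p_U)\,dp/c^2$. Hence
\[
q:=e'+p_Uv'-e_U-p_Uv_U\ge\frac{[p]^2}{2\max\{c(U),c'\}^2}\ge\frac{[p]^2}{2b\lambda^2}.
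\]
Since $[e]+p_U[v]\ge bq$, \eqref{minent} follows. If $\inf_js_j$ were below
$s_*$, it would be attained at finitely many cells, and there $s_j'\ge0$. So
the infimum never goes below $s_*$.

Now apply Proposition~\ref{propcrude} with the states $U_L,U_R$, with
$y=+\infty$ and with equally spaced times $t_n$. It bounds $J(t,X(t))$ and
$X(t)$ on bounded subsets of the interval of existence. The values of the
solution therefore stay in a compact subset of $\mV$, and $U-S$ stays bounded
in $\ell^2$. The solution is global.
\end{proof}

\subsection{Consistency}

In this subsection, constants may depend on $\eps$, $T$, $s_*$ and a radius
$\rho\ge1$, but not on $h$ or on the data. The symbol $\sum'$ denotes the sum
over $|jh|\le\rho$. We write $\mA^v,\mA^u,\mA^E$ for the components of $\mA$.

\begin{lemm}\label{consist}
For every $\rho$ and all small $h$,
\begin{equation}\label{apriori}
\sup_{t\le T+1}h{\sum}'(v_j+\theta_j+u_j^2)
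+\int_0^{T+1}\Big(\sum_{j\in\Z}D_j+h{\sum}'p_j\Big)dt\le C .
\end{equation}
Moreover, the errors $r_j=|\mA_j^v+u_j|+|\mA_j^u-p_j|+|Q_j^-|$ satisfy
\begin{equation}\label{resid}
\int_0^Th{\sum}'r_j\,dt\le C(\tau+h^{1/4}).
\end{equation}
\end{lemm}

\begin{proof}
Since $\theta c=\sqrt\gamma\,p\sqrt\theta$, \eqref{fluxE} gives
\begin{equation}\label{mom}
|\mA_j^u-p_j|\le C\Big(\sqrt{\theta_j}\,(\tau+D_j)
+\big(p_j\sqrt{\theta_j}\,D_j\big)^{1/2}\Big).
\end{equation}
In particular, $\mA_j^u\ge p_j/2-C\sqrt{\theta_j}\,(1+D_j)$.

We compare the solution with an artificial expansion. Let $\tilde u$ be smooth
and nondecreasing, with $\tilde u=u_R-1$ for $x\le-\rho-1$, $\tilde u=u_R$ for
$x\ge\rho+1$, and $\tilde u'>0$ in between. Let $\tilde U_j$ have volume $v_R$,
temperature $\theta_R$ and velocity $\tilde u_j=\tilde u(jh)$. Choose the
interface $y$ with $yh$ nearest to $-\rho-2$, and set
$\tilde\mC=h\sum_{j>y}\eta(U_j|\tilde U_j)$. By \eqref{balance},
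\[
\tilde\mC'=F_y^-(\tilde U_y)-\sum_{j\ge y}D_j
-\frac1{\theta_R}\sum_j(\tilde u_{j+1}-\tilde u_j)(\mA_j^u-p_R).
\]
On the region where $\tilde u$ varies, $h\sum\theta_j\le C(1+\tilde\mC)$. Hence
\[
(\tilde u_{j+1}-\tilde u_j)\sqrt{\theta_j}\le C\big(h(1+\tilde\mC)\big)^{1/2}.
\]
As long as $h(1+\tilde\mC)$ is small, we deduce
\[
\tilde\mC'+\frac12\sum_{j\ge y}D_j
+\frac1{2\theta_R}\sum_j(\tilde u_{j+1}-\tilde u_j)p_j
\le F_y^-(\tilde U_y)+C(1+\tilde\mC).
\]
Apply \eqref{crude} with the states $U_L$ and $\tilde U_y$, with $\sigma_*=-1$
and $x_0=yh$. Dropping the relative entropies in $J$, we get
\[
\int_0^tF_y^-(\tilde U_y)\,dt'+\frac12\int_0^t\sum_{j<y}D_j\,dt'\le C .
\]
By \eqref{compare}, $\tilde\mC(0)\le C$. Gronwall's lemma now bounds
$\tilde\mC$ independently of $h$. By continuity, $h(1+\tilde\mC)$ stays small,
and \eqref{apriori} follows.

We use \eqref{apriori} with $\rho+1$ in place of $\rho$ to prove \eqref{resid}.
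It gives $\theta_j\le C/h$ in the cells concerned. By \eqref{mom} and the
Cauchy--Schwarz inequality, the momentum error contributes
$O(\tau+h^{1/4})$.

For the entropy flux, $|\nabla\eta(U)\cdot w|\le C\|w\|_U$, and $c\le C(1+p)$
on $\mU$. So \eqref{fluxE} gives
$|Q_j^-|\le C\big(\tau+D_j+\sqrt{(1+p_j)D_j}\big)$, which contributes
$O(\tau+h^{1/2})$.

Finally, $2(\mA_j^v+u_j)=-[u]-\alpha[v]$. We have
\[
|[v]|\le\sqrt{v_{\min}v_{\max}\Delta},\quad
\lambda v_{\min}\le\sqrt{\gamma\theta_{\max}},\quad
[u]^2\le2\theta_j\Delta,\quad \theta_j/\lambda\le v_j\sqrt{\theta_j}.
\]
Together with $\lambda\Delta\le CD_j$, these give
\[
|\mA_j^v+u_j|\le\tau v_{\max}+C\big(v_{\max}\sqrt{\theta_{\max}}\,D_j\big)^{1/2}.
\]
This contributes $O(\tau+h^{1/4})$.
\end{proof}

\subsection{Comparison with the Riemann solution}

From now on $C$ depends only on $\gamma$ and $\mR$. The terms $o(1)$ tend to
zero with $h$, uniformly in $t\le T$ and in the data, for fixed $\eps,T,s_*$.
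Let $U^1$ and $U^3$ be the states of $\mR$ on the left and on the right of the
contact, with temperatures $\theta^1$ and $\theta^3$. We weight the relative
entropy by the reference temperature, as in \cite{SV} for contacts. The
favorable sign in rarefactions is classical \cite{CFL}.

\medskip\noindent{\bf Step 1: A smooth reference.}
We define a smooth solution $\bU$ of the Euler system. On $[-\eps,\eps]$ it is
stationary, has constant $\bar u$ and $\bar p$, and joins $U^1$ to $U^3$
monotonically.

If the $1$-wave is a shock, we set $\bU=U^1$ for $x\le-\eps$. Otherwise, as in
\cite{MN}, $\bU$ is there the simple wave from $U_L$ to $U^1$ whose
characteristic speed solves Burgers' equation with smooth nondecreasing data,
constant on each side of $[-4\eps,-3\eps]$. This speed lies between two
translates of the centered fan by $O(\eps)$. So the squared $L^2$ distance to
the centered rarefaction is at most $C\eps$ for all times.

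We proceed symmetrically for $x\ge\eps$. Then $\partial_x\bar u\ge0$
everywhere, and the derivatives of $\bU$ have bounded support for $t\le T$.

\medskip\noindent{\bf Step 2: The estimate away from the shocks.}
If the $1$-wave is a shock, let $y_-$ be the interface nearest to $x=-2\eps$.
Otherwise let $y_-=-\infty$. Define $y_+$ symmetrically. With
$\bU_j=\bU(t,jh)$, set
\[
\mC(t)=h\sum_{y_-<j\le y_+}\bar\theta_j\,\eta(U_j|\bU_j).
\]
We use two identities, the second for fixed $U$:
\begin{align*}
\bar\theta F_j^\pm(\bU)&=\bar\theta Q_j^\pm+\bar p\mA_j^v-\bar u\mA_j^u+\mA_j^E+\bar p\bar u,\\
\partial_t\big(\bar\theta\eta(U|\bU)\big)
&=\bar p_t(v-\bar v)-\bar u_t(u-\bar u)-\bar\theta_t(s-\bar s).
\end{align*}
We differentiate $\mC$ and sum by parts. The energy flux cancels, and an
interior interface contributes
\[
\bar\theta_{j+1}F_j^+(\bU_{j+1})-\bar\theta_jF_j^-(\bU_j)
\le-h\big(\bar p_x(u_j-\bar u)+\bar u_x(p_j-\bar p)\big)+\mathrm{err}_j .
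\]
The error vanishes outside a bounded set, and is
$O\big(hr_j+h^2(1+|u_j|+p_j)\big)$ inside it. By Lemma~\ref{consist}, its sum
has time integral $o(1)$.

Regard $p=v^{-\gamma}e^{s/c_v}$ as a function of $(v,s)$. The Euler equations
for $\bU$ give $\bar u_t=-\bar p_x$, $\bar p_t=\partial_vp\,\bar u_x$ and
$\bar\theta_t=-\partial_sp\,\bar u_x$. The main terms in cell $j$ therefore add
up to
\[
-h\bar u_x\big(p_j-\bar p-\partial_vp(\bar v,\bar s)(v_j-\bar v)
-\partial_sp(\bar v,\bar s)(s_j-\bar s)\big).
\]
This is nonpositive, since $p$ is convex in $(v,s)$ and $\bar u_x\ge0$. Using
$F^+\le F^-$ at the two ends, we obtain
\begin{equation}\label{core}
\mC(t)\le\mC(0)+\int_0^t\big(\theta^1F_{y_-}^-(U^1)-\theta^3F_{y_+}^+(U^3)\big)\,dt'+o(1),
\end{equation}
where the term of an infinite endpoint is absent.

\medskip\noindent{\bf Step 3: The shocks.}
If there is a $1$-shock, apply Theorem~\ref{main} to $(U_L,U^1,\sigma_1)$, with
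$y=y_-$ and $x_0=-3\eps$. Here $\sigma_*<0$ and $hL_0\to0$, so the condition on
$y$ holds for small $h$. The dissipation is bounded by \eqref{apriori}. Denote
the drift by $X_1$, and set
\[
\mE_1(t)=\frac{\theta^1}a\int_{-\infty}^{X_1(t)}\eta(U^h|U_L)\,dx
+\theta^1\int_{X_1(t)}^{hy_-}\eta(U^h|U^1)\,dx .
\]
By \eqref{compare}, $J(0,x_0)\le C\eps$ and $\mC(0)\le C\eps$. So
\eqref{sharph} gives
\[
\mE_1(t)+\theta^1\int_0^tF_{y_-}^-(U^1)\,dt'\le C\eps+o(1).
\]
The scheme is invariant under $(x,u)\mapsto(-x,-u)$. A $3$-shock thus gives a
drift $X_3$, a functional $\mE_3$, and the same estimate with the flux
$-\theta^3F^+_{y_+}(U^3)$. We set $\mE_i=0$ if the $i$-wave is not a shock.

When we add these estimates to \eqref{core}, the boundary fluxes cancel:
\begin{equation}\label{total}
\mE_1(t)+\mC(t)+\mE_3(t)\le C\eps+o(1).
\end{equation}
We have $X_1\le-3\eps$ and $X_3\ge3\eps$. The reference used in \eqref{total}
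is at squared $L^2$ distance at most $C\eps+o(1)$ from $\mR_X$. By
\eqref{compare}, the first estimate of Theorem~\ref{thEuler} follows for small
$h$.

\medskip\noindent{\bf Step 4: The drifts.}
Repeat Step~3 with \eqref{crude} in place of \eqref{sharph} for the $1$-shock.
This gives $|X_1(t)|\le C(\eps+t)$.

Fix $t\le T$, and choose $M'$ depending only on $\gamma$ and $\mR$. For
$t'\le t$, let $\psi(t',\cdot)$ be the continuous piecewise linear function
that equals $1$ on $[-M'(\eps+t),-3\eps+\sigma_*t']$ and vanishes outside
$[-2M'(\eps+t),-\eps]$. For $M'$ large, $\psi=1$ both at $X_1(t')$ and at
$-3\eps+\sigma_1t'$. Let $(v_S,u_S)$ be the exact shock from $U_L$ to $U^1$,
located at the latter point. The first equation of the scheme and
Lemma~\ref{consist} give
\[
\Big[\int\psi\,(v^h-v_S)\,dx\Big]_0^t
=\int_0^t\!\!\int\big(\psi_t(v^h-v_S)-\psi_x(u^h-u_S)\big)\,dx\,dt'+o(1).
\]
The derivatives of $\psi$ are supported on two intervals, of lengths comparable
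to $\eps+t'$ and $\eps+t$. On each of them they are bounded by $C$ divided by
the length, and the exact shock coincides with $\mR_X$. By \eqref{compare} and
Step~3, the right side is therefore at most
\[
C\int_0^t\sqrt{\frac\eps{\eps+t'}}\,dt'+o(1)\le C\sqrt{\eps(\eps+t)}+o(1)
\]
in absolute value. In the same way, the left side equals
\[
\big(v_L-v(U^1)\big)\big(X_1(t)+3\eps-\sigma_1t\big)+O\big(\sqrt{\eps(\eps+t)}\big).
\]
Since $v_L\ne v(U^1)$, the bound on $X_1$ follows. The bound on $X_3$ is
symmetric.

If the initial relative entropy tends to zero, the two estimates hold for every
$\eps>0$ once $h$ is small. The convergence in $L^\infty(0,T;L^1_{loc})$ then
follows from \eqref{compare}. This proves Theorem~\ref{thEuler}.\qed

\end{document}
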